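\documentclass[journal,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\db}{d_{\mathsf b}}
\newcommand{\nb}{n_{\mathsf b}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lo}{\underline{h}}
\newcommand{\up}{\overline{h}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{LDGM-based Iterative Quantization with Decimation Attains the Test-Channel Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantizers based on low-density generator-matrix (LDGM) codes fix one information bit after another according to its belief propagation (BP) marginal. Wang, He and Jiang gave density evolution conditions under which these marginals are asymptotically exact, provided that all earlier bits were drawn from exact marginals. This does not determine the distortion of the actual quantizer, which is analyzed here. For binary symmetric source coding problems with bounded distortion, and ensembles with even variable degree and bounded check degrees, we prove that if those conditions hold and the EXIT curve has bounded slope, then $L$ BP iterations per decimation step give the test-channel distortion up to an error exponentially small in $L$. The running time is linear in the block length and no recovery procedure is needed. The error of the BP marginals along the actual trajectory is exponentially small as well. For odd variable degrees the same holds under one further explicit spectral condition.
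\end{abstract}

\section{Introduction}
Low-density generator-matrix (LDGM) codes approach the rate-distortion bound under optimal encoding \cite{wmm}. In simulations they come very close to it with belief propagation (BP) and decimation, in which the information bits are fixed one by one according to their BP marginals \cite{wh,amv}. The corresponding sequential encoder for polar codes has a complete analysis \cite{ku}, because its marginals are exact. With LDGM codes they are only approximate, so each decimation step works on an instance shaped by the errors of all earlier steps.

The usual way around this difficulty is to study an ideal process that decimates with exact marginals \cite{mrs,rs}. Wang, He and Jiang \cite{whj} call it the true probabilistic quantizer (TPQ). Its distortion is that of the test channel, $D_0(t)$. Their main result \cite[Theorem~20]{whj} gives conditions, expressed through density evolution (DE) and extrinsic information transfer (EXIT) curves, under which BP marginals are asymptotically exact along the trajectory of the TPQ. As they point out, this leaves open how errors propagate in the BP probabilistic quantizer (BPPQ) that is actually run, and hence what its distortion is.

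Let $P$ and $Q$ be the laws of the ideal and the actual process. For pairwise models on sparse random graphs, Huang, Li and Montanari \cite{hlm1,hlm2} recently proved that conditions of the same kind make the relative entropy $\KL(P\|Q)$ sublinear in the block length $n$. This is again an average over the ideal process. It does not bound the distortion, since it allows $Q$ to give all but $e^{-o(n)}$ of its mass to poor codewords. The actual process has been analyzed when BP reduces to unit clause propagation, as in erasure quantization \cite{my} and XORSAT \cite{cckkrs}, and for a Gaussian relaxation of decimation in dense spin glasses \cite{ems}. We know of no published analysis of hard decimation with soft messages that reaches the DE threshold.

This paper bounds the divergence in the other direction. Assume the conditions of \cite{whj}, a bounded slope of the EXIT curve, and an even variable degree. We show that the BPPQ with $L$ iterations per step satisfies $\KL(Q\|P)\le(Ce^{-cL}+o(1))n$, and therefore has distortion $D_0(t)$ up to an error exponentially small in $L$. Odd variable degrees need one more condition, which can also be evaluated with DE. The argument follows the pattern of Yau's relative entropy method \cite{yau}. Its main point is that decimation also dissipates relative entropy, because later steps do not depend on which edges a decimated bit had. The amount dissipated measures the dependence among the messages entering a variable node, and we show that the error of BP is at most a small fraction of this dependence.

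Section~\ref{sec:problem} formulates the problem, and Section~\ref{sec:quantizer} describes the quantizers and the conditions. Section~\ref{sec:analysis} contains the analysis, which leads to Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendix.

\emph{Notational conventions}: Logarithms are natural. $\KL$ is relative entropy and $\Hel^2(\alpha,\beta)=\sum(\sqrt\alpha-\sqrt\beta)^2$. Two laws on a bounded set are ``within $\eta$'' if their Wasserstein distance is at most $\eta$. The constants $C,c>0$ and $\gamma<1$ may change from line to line. They may depend on the source, on $t$ and on the degree distribution, but not on $n$, $L$ or the decimation step. Terms $o(1)$ refer to $n\to\infty$ at fixed $L$, uniformly in the step.

\section{Problem Formulation}\label{sec:problem}
A \emph{binary symmetric source coding problem} \cite{whj} consists of an i.i.d.\ source with law $p(y)$, a distortion measure $d(u,y)$ with $u\in\{0,1\}$, and an involution $\psi$ that preserves $p$ and satisfies $d(1,y)=d(0,\psi(y))$. We assume that $d$ is bounded. Examples are a uniform binary source with Hamming distortion, and binary mean-square error quantization.

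Fix $0<t<\infty$. In the test channel $p(u|y)\propto e^{-td(u,y)}$, the bit $u$ is uniform and
\begin{align*}
p(y|u)&=p(y)\bigl(1+(-1)^u\vartheta(y)\bigr),\\
\vartheta(y)&=\tanh\bigl(t(d(1,y)-d(0,y))/2\bigr).
\end{align*}
Its distortion $D_0(t)$ and mutual information $I_{\mathsf u}$ give a point of the rate-distortion curve. Let $z$ be distributed as $\vartheta(y)$ given $u=0$, so that $I_{\mathsf u}=\E\ln(1+z)$. We assume $I_{\mathsf u}>0$, and fix $z_*=\tanh J<1$ with $|\vartheta|\le z_*$.

The codewords are $\boldsymbol u=\boldsymbol b\boldsymbol G\oplus\boldsymbol a$, where $\boldsymbol a$ is a scrambling sequence and $\boldsymbol b$ has $\nb$ bits, with $\nb/n\to R$. Each of the $n$ check nodes has one \emph{socket} per edge, and there are $N=\nb\db$ sockets in all. The check degrees lie in a fixed finite set of integers $d\ge2$, and the fraction of sockets in checks of degree $d$ tends to $v_d>0$. The variable nodes are obtained by partitioning the sockets uniformly at random into ordered tuples of size $\db\ge2$. The ensemble of \cite{whj} results from conditioning on the absence of multiple edges.

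\section{The Binary LDGM Quantizer}\label{sec:quantizer}
\subsection{Residual Instances and the Two Quantizers}
A decimation step chooses a \emph{live} variable node $i$ uniformly at random, draws $b_i$, and deletes the node, whose sockets become \emph{dead}. The \emph{residual instance} $X_\tau$ after $\tau$ steps consists of the set of live nodes and an adjusted source $\tilde{\boldsymbol y}$. Initially $\tilde y_j=\psi^{a_j}(y_j)$. When a bit is decimated to $1$, we apply $\psi$ to $\tilde y_j$ once for each of its sockets in check $j$. At the end $d(u_j,y_j)=d(0,\tilde y_j)$. Note that $X_\tau$ does not record which dead sockets belonged together. Write $\theta=\tau/\nb$.

Let $u_j(\boldsymbol b)$ be the parity of the live bits at check $j$, and put
\[
Z(X)=\E_{\boldsymbol b}\prod_{j=1}^n\bigl(1+(-1)^{u_j(\boldsymbol b)}\vartheta(\tilde y_j)\bigr)
\]
with $\boldsymbol b$ uniform. The normalized product is the \emph{Gibbs distribution} of the live bits, and $\nu_i^*$ is its marginal at $i$. Clearly
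\begin{equation}\label{eq:Z}
Z(X_{\tau+1})=2\nu_i^*(b_i)Z(X_\tau).
\end{equation}

BP keeps on each socket $e$ the half log-likelihood ratio $h_e$ sent by its check $j$, and we write $m_e=\tanh h_e$. One iteration is the map
\[
F_e(h)=\artanh\Bigl(\vartheta(\tilde y_j)\prod_{e'}\tanh\sum_f h_f\Bigr),
\]
where $e'$ ranges over the other live sockets of $j$, and $f$ over the other sockets of the variable node of $e'$. These $f$ are the \emph{children} of $e$. Unrolling this relation gives the \emph{computation tree} of $e$, in which we record the positions of all sockets. We have $|F_e|\le J$ and $|\partial F_e/\partial h_f|\le z_*$.

\begin{definition}
The \emph{BPPQ}, with law $Q$, takes $\boldsymbol a$ uniform and draws $b_i$ from the distribution $\nu_i$ with $\nu_i(0)-\nu_i(1)=\tanh\sum_{e\in i}F_e^L(0)$. The \emph{TPQ}, with law $P$, draws $\boldsymbol a$ with probability proportional to $Z(X_0)$ and draws $b_i$ from $\nu_i^*$.
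\end{definition}

Up to a shift of $L$ by one, these are the quantizers analyzed in \cite{whj}, with BP restarted at each step. A BPPQ step needs only $\db$ computation trees of depth $L$, so the total cost is $C^Ln$. The graph of $X_\tau$ is uniform under both laws. By \eqref{eq:Z}, under $P$ the instance $X_\tau$ has density $Z$ with respect to a uniform graph and an i.i.d.\ source.

Under either law, given $X_\tau$, draw a \emph{reference} $\boldsymbol b^*$ from the Gibbs distribution. The \emph{aligned instance} $\G$ has the same graph and the check labels $z_j=(-1)^{u_j(\boldsymbol b^*)}\vartheta(\tilde y_j)$. Alignment only changes the signs of BP messages. Under $P$ the labels are i.i.d.\ copies of $z$, independent of the graph. On $\G$ we use the \emph{lower run} $\lo^l=F^l(0)$, and the \emph{upper run} $\up^l=F^l(+\infty)$, in which the reference bits at depth $l$ are revealed.

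\subsection{The Density Evolution Conditions}
Under $P$, the local limit of $\G$ is a tree $\T_\theta$ with independent degrees and labels, in which each socket met is dead with probability $\theta$. On this tree let $\underline I_l(\theta)=\E\ln(1+\tanh\sum_{e\in i}\lo_e^l)$, and define $\overline I_l(\theta)$ likewise. These are continuous in $\theta$ and monotone in $l$. Their limits $\underline I\le\overline I$ are the BP EXIT curves. We assume:
\begin{itemize}
\item[C1.] $\overline I(0)=0$.
\item[C2.] $\underline I(\theta)=\overline I(\theta)=:I(\theta)$ for all $\theta\in[0,1]$.
\item[C3.] $I$ is Lipschitz on $[0,1]$.
\end{itemize}
C1 and C2 are the hypotheses of \cite[Theorem~20]{whj}. By \cite[Theorems~20 and~22]{whj} they imply the area identity
\begin{equation}\label{eq:area}
R\int_0^1I(\theta)\,d\theta=I_{\mathsf u}.
\end{equation}
C3 is the analogue of the strict monotonicity required in \cite[Theorem~24]{whj} for erasure quantization. Under C2 both runs converge on $\T_\theta$ to one fixed point $h^\infty$. Let $p_\theta$ be the law of $h_e^\infty$, and $x_j$ the $j$-th moment of the variable-to-check message, which is $\tanh\sum_fh_f^\infty$ on a live socket and $1$ on a dead one.

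DE along the TPQ involves only symmetric densities, for which $e^{-h}p_\theta(dh)$ is even. Along the BPPQ symmetry is lost, and message passing can be unstable in asymmetric directions, as observed in a dense setting in \cite{ckz}. The following operator governs these directions. Let $\mathbb H$ be the Hardy space, with orthonormal basis $1,w,w^2,\dots$, and for $m=\tanh h$ put
\[
(\mathsf S_hg)(w)=\frac{\sqrt{1-m^2}}{1+mw}\,g\Bigl(\frac{w+m}{1+mw}\Bigr).
\]
A change of variable on the unit circle shows that the $\mathsf S_h$ form a unitary group. Hence $B_\theta=\int e^{-h}\mathsf S_h\,p_\theta(dh)$ is self-adjoint, has norm at most $1$, and preserves odd functions. On odd functions define
\begin{gather*}
U_\theta=(1-\theta)(\db-1)B_\theta^{\db-2},\qquad
\Lambda_\theta w^{2j-1}=c_{2j}w^{2j-1},\\
c_j=\E[z^j]\sum_dv_d(d-1)x_j^{d-2},\qquad
A_\theta=\Lambda_\theta^{1/2}U_\theta\Lambda_\theta^{1/2}.
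\end{gather*}
The operator $A_\theta$ is compact and self-adjoint. The last condition is:
\begin{itemize}
\item[C4.] For every $\theta$, all eigenvalues of $A_\theta$ exceed $-1$.
\end{itemize}
\emph{When $\db$ is even, $A_\theta$ is positive semidefinite and C4 holds automatically.}

\section{Asymptotic Analysis along the Actual Trajectory}\label{sec:analysis}
Conditions C1--C4 are assumed until Section~\ref{sec:explicit}. Fix $\theta_1<1$ such that, for $\theta\ge\theta_1$, a socket of $\T_\theta$ has at most $1/2$ children on average.

\subsection{The Entropy Balance}
Let $\mathcal K_\tau$ be the relative entropy of the law of $X_\tau$ under $Q$ with respect to its law under $P$. Define the \emph{synchronization error} and the \emph{dissipation} by
\begin{align*}
\mathcal E_\tau&=\E_Q\KL(\nu_i\|\nu_i^*),\\
\mathcal D_\tau&=\E_Q\KL\bigl(Q(i,b_i\mid X_{\tau+1})\,\big\|\,\mathrm{unif}\bigr).
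\end{align*}
Here $i$ is the node decimated in step $\tau+1$, and $\mathrm{unif}$ is uniform over pairs of a $\db$-tuple of dead sockets and a bit.

\begin{proposition}\label{prop:balance}
We have $\mathcal K_{\tau+1}=\mathcal K_\tau+\mathcal E_\tau-\mathcal D_\tau$ and $\KL(Q\|P)=\mathcal K_0+\sum_\tau\mathcal E_\tau$. Moreover $\mathcal K_0=o(n)$.
\end{proposition}
\begin{IEEEproof}
The triples $(X_\tau,i,b_i)$ and $(X_{\tau+1},i,b_i)$ determine each other. By \eqref{eq:Z}, under $P$ the pair $(i,b_i)$ is uniform given $X_{\tau+1}$. Applying the chain rule to the triple in both forms gives the first identity. The second is the chain rule for the whole trajectory.

Under $P$, step $\tau+1$ increases $\E\ln Z$ by $\E\ln(2\nu_i^*(b_i))$, which is at least $\underline I_l(\theta)-o(1)$ for every $l$. Since $\E_P\ln Z(X_{\nb})=nI_{\mathsf u}$, identity \eqref{eq:area} gives $\E_P\ln Z(X_0)=o(n)$. This is the relative entropy at $\tau=0$ of $P$ with respect to $Q$.

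Suppose that $\mathcal K_0=-\E_Q\ln Z(X_0)\ge2\epsilon n$ along a subsequence. Changing one source symbol or exchanging two sockets changes $\ln Z$ by a bounded amount. By Azuma's inequality, the event $\ln Z(X_0)>-\epsilon n$ has $Q$-probability at most $e^{-c(\epsilon)n}$. Its $P$-probability is at least $1-e^{-\epsilon n}$, which contradicts the previous paragraph.
\end{IEEEproof}

\subsection{Stability of the Fixed Point}
On $\T_\theta$, let $f$ be a descendant of $e$ at depth $k$. Let $W_{ef}=\partial h_e/\partial h_f$ at the fixed point. Let $\Gamma_{ef}$ be the supremum of $|\partial h_e/\partial h_f|$ over $h_f\in[-J,J]$, with the other messages at depth $k$ kept at the fixed point. Put
\[
\Xi_k=\sum_f\Gamma_{ef}^2,\qquad \Xi_k^*=\sum_e\Gamma_{ef}^2,\qquad \chi_k=\E\Xi_k,
\]
where the second sum is over the live sockets $e$ that have a given $f$ as a descendant at depth $k$.

\begin{proposition}\label{prop:ks}
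Both runs converge to $h^\infty$ in mean square, uniformly in $\theta$, and $|\int g\,d(p_\theta-p_{\theta'})|\le C|\theta-\theta'|\,\|g\|_{C^2}$. There is $\gamma<1$ such that for all integers $q,k\ge1$ and all $\theta$,
\[
\E\,\Xi_k^q+\E(\Xi_k^*)^q\le C_q\gamma^{qk}.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:ks}.
\end{IEEEproof}

The case $q=1$ is the Kesten--Stigum condition. It controls perturbations with independent signs, but a biased perturbation also has cross terms. These are controlled by the next result.

\begin{proposition}\label{prop:contract}
\emph{(a)} Attach i.i.d.\ pairs $(h_f,\varphi_f)$ with $h_f\sim p_\theta$ to the descendants of $e$ at depth $k$. Then $\E(\sum_fW_{ef}\varphi_f)^2\le C\gamma^k\E\varphi_f^2$.

\emph{(b)} There are $k$ and $\eta_0>0$ with the following property for every $\theta$. Generate $k$ levels of $\T_\theta$ using a law of check degree and label within $\eta_0$ of the nominal one. Attach i.i.d.\ pairs $(h_f,h_f')\in[-J,J]^2$ at depth $k$, with the law of $h_f$ within $\eta_0$ of $p_\theta$ and $\E(h_f-h_f')^2\le\eta_0$. Then the resulting root messages satisfy $\E(h_e-h_e')^2\le\frac14\E(h_f-h_f')^2$.
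\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:contract}.
\end{IEEEproof}

We also need BP on the finite graph to stay near the fixed point for arbitrarily many iterations, with a failure probability small enough to survive the change from $P$ to $Q$. Write $\|h\|^2=N^{-1}\sum_{e\text{ live}}h_e^2$.

\begin{proposition}\label{prop:robust}
There is a property of the graph, called \emph{sparseness}, which has probability $1-o(1)$ and satisfies the following. For every $\eta>0$ and all sufficiently large $K$ there is $c>0$ such that, for large $n$ and all $\theta\le\theta_1$, with $P$-probability at least $1-e^{-cn}$ either the graph is not sparse or
\[
\|\lo^l-\lo^K\|\le\eta\quad\text{and}\quad\|\up^l-\lo^K\|\le\eta\quad\text{for all }l\ge K.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:robust}.
\end{IEEEproof}

\subsection{Bounding the Synchronization Error}
Round the labels of $\G$ to a finite set, so that there are finitely many computation trees of depth $L$. Let $\alpha$ and $\beta$ be the empirical laws of the trees of live and of dead sockets, and $\Pi$ the empirical law of the $\db$-tuple of trees at a live variable node. The \emph{dependence} of the instance is
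\[
\mathcal I=\KL(\Pi\|\alpha^{\otimes\db})+\Hel^2(\alpha,\beta).
\]

\begin{proposition}\label{prop:dep}
For $\sqrt n\le\tau\le\theta_1\nb$ and any fixed rounding, $\E_Q\mathcal I\le C(\mathcal D_\tau+\mathcal E_\tau)+o(1)$. The constant does not depend on the rounding.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:dep}.
\end{IEEEproof}

Let $\Delta^l=\up^l-\lo^l$, and let $a_l$ be the average of $(\Delta^l_e)^2$ over live sockets. Call an instance \emph{$(\eta,K)$-good} if the law of the degree and label of the check of a random socket is within $\eta$ of the nominal one, and if for $K\le l\le L$ the law of $\lo_e^l$ over live sockets is within $\eta$ of $p_\theta$ and $a_l\le\eta$.

\begin{proposition}\label{prop:gain}
For every $\zeta>0$ there are $\eta,c,C>0$, independent of $K$, $L$ and the rounding, such that for large $n$ every $(\eta,K)$-good instance satisfies
\[
a_L\le\zeta\,\mathcal I+Ce^{-c(L-K)}.
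\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:gain}.
\end{IEEEproof}

It is essential that $\zeta$ can be made arbitrarily small, since this lets the dissipation absorb the error.

\begin{theorem}\label{thm:main}
Assume C1--C3, and assume that $\db$ is even or that C4 holds. There are $C,c>0$ such that, for every $L$, the BPPQ satisfies
\begin{gather}
\limsup_{n\to\infty}\frac1n\sum_\tau\mathcal E_\tau=\limsup_{n\to\infty}\frac1n\KL(Q\|P)\le Ce^{-cL},\label{eq:main1}\\
\limsup_{n\to\infty}\E_Q\Bigl|\frac1n\sum_{j}d(u_j,y_j)-D_0(t)\Bigr|\le Ce^{-cL/2}.\label{eq:main2}
\end{gather}
\end{theorem}
\begin{IEEEproof}
Both $\nu_i$ and $\nu_i^*$ are bounded away from $0$, so $\mathcal E_\tau\le C$ and we may assume that $L$ is large. If the depth-$L$ neighborhood of $i$ is a tree, the Markov property shows that $\nu_i^*$ is the conditional expectation, given $X_\tau$, of the marginal obtained by revealing the reference bits at depth $L$. Jensen's inequality gives
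\begin{equation}\label{eq:jensen}
\mathcal E_\tau\le C\,\E_Qa_L+o(1).
\end{equation}
For $\theta>\theta_1$, a computation tree reaches depth $L$ with probability at most $2^{-L}+o(1)$. Hence $\mathcal E_\tau\le C2^{-L}+o(1)$ in that range.

Now let $\sqrt n\le\tau\le\theta_1\nb$. Choose $\zeta$ small compared with the constants in \eqref{eq:jensen} and Proposition~\ref{prop:dep}, and take $\eta$ from Proposition~\ref{prop:gain}. Empirical averages of local functions concentrate exponentially under $P$. Together with Propositions~\ref{prop:ks} and~\ref{prop:robust}, this gives $K$ and $c$, independent of $L$, such that the event ``sparse but not $(\eta/2,K)$-good'' has $P$-probability at most $e^{-cn}$.

The passage from $X_\tau$ to $\G$ is the same under both laws. Hence this event has $Q$-probability at most $(\mathcal K_\tau+\ln2)/(cn)$. Take the rounding so fine that it turns $(\eta/2,K)$-good instances into $(\eta,K)$-good ones and changes $a_L$ by at most $e^{-L}$. Then \eqref{eq:jensen} and Propositions~\ref{prop:dep} and~\ref{prop:gain} yield
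\[
\mathcal E_\tau\le\tfrac13(\mathcal D_\tau+\mathcal E_\tau)+C\mathcal K_\tau/n+Ce^{-cL}+o(1).
\]
Therefore, for all $\tau\ge\sqrt n$,
\begin{equation}\label{eq:key}
\mathcal E_\tau\le\tfrac12\mathcal D_\tau+C\mathcal K_\tau/n+Ce^{-cL}+o(1).
\end{equation}
By Proposition~\ref{prop:balance},
\[
\mathcal K_{\tau+1}+\tfrac12\mathcal D_\tau\le(1+C/n)\mathcal K_\tau+Ce^{-cL}+o(1).
\]
The first $\sqrt n$ steps contribute $O(\sqrt n)$, and $\mathcal K_0=o(n)$. Iterating shows that $\max_\tau\mathcal K_\tau$ and $\sum_\tau\mathcal D_\tau$ are at most $(Ce^{-cL}+o(1))n$. Summing \eqref{eq:key} gives \eqref{eq:main1}.

Under $P$ the final $\tilde y_j$ are i.i.d.\ with law $p(y|0)$. By Hoeffding's lemma and the variational formula for relative entropy, the expectation in \eqref{eq:main2} is at most $C\sqrt{(\mathcal K_{\nb}+1)/n}$.
\end{IEEEproof}

Both bounds concern averages over $\boldsymbol G$ of nonnegative quantities. They therefore persist when we condition on the absence of multiple edges, an event whose probability is bounded away from zero. In particular, distortion $D_0(t)+\epsilon$ is reached in time $n\cdot\mathrm{poly}(1/\epsilon)$. By \eqref{eq:area}, the remaining gap to the rate-distortion bound is determined by the area above the EXIT curve.

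\subsection{An Explicit Range of Parameters}\label{sec:explicit}
\begin{corollary}
For any $\db$, conditions C1--C4, and hence \eqref{eq:main1} and \eqref{eq:main2}, hold if
\[
\varrho:=(\db-1)\,\E[z^2]\sum_dv_d(d-1)<1.
\]
If all checks have degree $2$, they hold if and only if $\varrho<1$.
\end{corollary}
\begin{IEEEproof}
We use the information percolation argument of \cite{ekps}. Reveal additional reference bits in a computation tree, and let $\iota$ be the mutual information between them and the root bit, given the original observations. This quantity is subadditive over the inputs of a variable node, which are conditionally independent given its bit. It is also subadditive over the inputs of a check, whose bits are independent. By the strong data processing inequality \cite{es}, the check then multiplies it by at most $\E z^2$.

Each level thus contracts $\iota$ by the factor $\varrho$. Revealing depth $l$ gives $\iota\le\varrho^l\ln2$, which proves C2. Raising $\theta$ by $s$ gives $\iota\le\varrho\iota+Cs$, which proves C3. At $\theta=0$ the lower run is zero, so C1 holds. Finally $\|A_\theta\|\le\varrho$, which gives C4.

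Conversely, if all checks have degree $2$ and C1 holds, then $\chi_k\ge\varrho^k$ at $\theta=0$. Proposition~\ref{prop:ks} then forces $\varrho<1$.
\end{IEEEproof}

\section{Conclusion and Future Work}\label{sec:conclusion}
We have shown that the errors of BP do not build up during probabilistic decimation. The conditions used in \cite{wh,whj} to optimize degree distributions, in their strict form, guarantee the distortion $D_0(t)$ for the quantizer that is actually run.

We have not proved this under C1 and C2 alone. The case of an EXIT curve with a vertical tangent remains open, and we do not know whether C4 is automatic for odd $\db$. The analysis also does not cover the greedy decimator, the reuse of messages between steps, or non-binary constructions. It makes no claim about how closely degree distributions satisfying the conditions can approach the rate-distortion bound.

\appendices
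\section{Proofs}
\subsection{Proof of Proposition~\ref{prop:ks}}\label{app:ks}
This proof uses only C1--C3. Before alignment, the messages of both runs are posterior means given nested observations. A difference of EXIT values therefore bounds the mean-square difference of the posterior means at a variable node \cite[Proposition~10]{whj}. The field at that node is a sum of $\db$ bounded i.i.d.\ messages, so the same bound holds, up to a constant, for a single message. Uniform convergence follows from C2 and Dini's theorem.

Likewise C3 shows that raising $\theta$ by $s$ changes $m_e$ by $O(s)$ in mean square. For a symmetric density, $\E g(m)$ is the expectation of the even function $\frac{1+m}2g(m)+\frac{1-m}2g(-m)$. Before alignment $m_e$ is a martingale in $\theta$. Taylor's formula now gives the bound on $p_\theta-p_{\theta'}$.

With the other inputs fixed, Bayes' rule gives
\begin{equation}\label{eq:mobius}
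m_e=\frac{b+cm_f}{1+am_f},\qquad|a|\le1.
\end{equation}
As $|m_f|\le z_*$, the quantities $|W_{ef}|$, $\Gamma_{ef}$ and $|c-ab|$ agree up to constant factors independent of the depth. Applying the same formula to the message leaving the variable node of $f$ shows that revealing this node changes $m_e$ by at least a constant times $\Gamma_{ef}$.

Raise $\theta$ by $s$, but reveal the new bits only in the first $k$ levels. This can only decrease the mean-square change of $m_e$, so $Cs\ge cs\sum_{j\le k}\chi_j-O_k(s^2)$. Hence $\sum_j\chi_j\le C$, uniformly in $\theta$.

For $g$ on the path from $e$ to $f$ we have $\Gamma_{ef}\le\Gamma_{eg}\Gamma_{gf}$, and $\Gamma_{eg}$ is independent of the tree of $g$. Thus $\chi_{k+k'}\le\chi_k\chi_{k'}$, and $\chi_k$ decays exponentially, uniformly in $\theta$. Fix $k_0$ with $\chi_{k_0}\le1/4$, and put $M_q(k)=\E\Xi_k^q$. We have $\Xi_{k+k_0}\le\sum_g\Gamma_{eg}^2\Xi_k(g)$ and $\Gamma_{eg}\le z_*^{k_0}$. Expanding the $q$-th power gives
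\[
M_q(k+k_0)\le\tfrac14z_*^{2(q-1)k_0}M_q(k)+C_q\max\prod_jM_{q_j}(k),
\]
where the maximum is over partitions of $q$ into at least two parts $q_j$. Induction on $q$ gives $M_q(k)\le C_q\gamma^{qk}$ for any $\gamma>\max(z_*^2,4^{-1/k_0})$.

Finally, let $\varsigma_i\ge c$ be the posterior variance of $(-1)^{b_i}$ at the fixed point. For $e\in i$ and $f\in i'$,
\begin{equation}\label{eq:reverse}
\varsigma_iW_{ef}=\mathrm{Cov}\bigl((-1)^{b_i},(-1)^{b_{i'}}\bigr),
\end{equation}
which is symmetric in $i$ and $i'$. Reversing paths therefore bounds $\Xi_k^*(f)$ by a constant times the sum of $\Xi_{k-1}$ over the other sockets of $i'$.\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:contract}}\label{app:contract}
\emph{Step 1: linearized DE.} We describe messages by $m=\tanh h$. Let $\mathsf V_\theta$ and $\mathsf C$ be the variable and check steps of DE, acting on arbitrary laws. Represent a perturbation $\xi$ of total mass zero by its moments $(\xi_j)_{j\ge1}\in\ell^2$. At the fixed point, $\mathsf C'$ is diagonal, with entries $c_j=O(z_*^j)$ and $c_{2j-1}=c_{2j}$. The adjoint of $\mathsf V'$ is an average of M\"obius composition operators on $\mathbb H$, and is bounded. So $\mathsf T=\mathsf C'\mathsf V'$ is compact. Both $\mathsf T$ and $A_\theta$ are norm continuous in $\theta$.

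In the setting of (a), let $\varphi_l=\sum_fW_{ef}\varphi_f$ for depth $l$. Define $\hat\xi_l$ by $\int g\,d\hat\xi_l=\E[g'(m)(1-m^2)\varphi_l]$. Then $\hat\xi_l=\mathsf T^l\hat\xi_0$ and $\|\hat\xi_0\|^2\le C\E\varphi_0^2$.

Expand $\varphi_{l+k_0}^2$ over the descendants at depth $k_0$. The diagonal terms contribute at most $\frac14\E\varphi_l^2$. The others contribute $\E[\kappa(m,m')\varphi_l\varphi_l']$, where primes denote an independent copy and $\kappa$ is continuous, uniformly in $\theta$. Approximating $\kappa/((1-m^2)(1-m'^2))$ within $1/4$ by a polynomial gives
\begin{equation}\label{eq:second}
\E\varphi_{l+k_0}^2\le\tfrac12\E\varphi_l^2+C\|\hat\xi_l\|^2.
\end{equation}
By compactness of $[0,1]$, part (a) follows once $\mathsf T$ has spectral radius below $1$ for every $\theta$.

\emph{Step 2: the two parts of the spectrum.} Put
\[
\rho(\xi)_j=\xi_{2j-1}-\xi_{2j}=\int(1-m)m^{2j-1}\,d\xi,
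\]
and call $\xi$ \emph{symmetric} if $\rho(\xi)=0$. For $g(w)=(1-w)o(w)$ and $m\sim p_\theta$, direct substitution gives
\[
\E\,g\Bigl(\frac{w+m}{1+mw}\Bigr)=(1-w)(B_\theta o)(w).
\]
Hence $\rho(\mathsf V'\xi)=U_\theta\rho(\xi)$, while $\rho(\mathsf C'\xi)=\Lambda_\theta\rho(\xi)$. So the symmetric subspace is invariant, and the nonzero spectrum of $\mathsf T$ on the quotient is that of $A_\theta$.

The dual of the symmetric subspace consists of even functions modulo constants. By Bayes' rule, the adjoint of $\mathsf T^k$ acts on it as
\[
g_k(w)=\E\sum_f(1+aw)\,g\Bigl(\frac{b+cw}{1+aw}\Bigr),
\]
where $a,b,c$ are the coefficients in \eqref{eq:mobius} before alignment. The second derivative of the summand is $(c-ab)^2(1+aw)^{-3}g''$. Thus $\sup|g_k''|\le C\chi_k\sup|g''|$ on $[-z_*,z_*]$. An eigenfunction whose eigenvalue has modulus at least $1$ must then be constant, so $\mathsf T$ has spectral radius below $1$ on this subspace. In view of C4, it remains to show that all eigenvalues of $A_\theta$ are below $1$.

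\emph{Step 3: a mode with eigenvalue one.} Suppose this fails. Since $A_1=0$, there is a largest $\theta_0<1$ at which the top eigenvalue equals $1$. At $\theta=0$ we have $\|A_0\|=(\db-1)v_2\E z^2$ and $\chi_k\ge\|A_0\|^k$, so $\theta_0>0$.

The support of $p_{\theta_0}$ is infinite. Indeed, it has at least two points, and it is mapped into itself by an injective strict contraction $h\mapsto\artanh(z'\tanh(h+r))$ with suitable $z'\ne0$ and $r$. This map comes from a check with exactly one other live socket.

Work at $\theta_0$, and take a nonzero odd $o$ with $U\Lambda o=o$. Start DE from the messages $h+\epsilon\,o(\tanh h)$. Let $q_k^\epsilon$ be the law after $k$ iterations, with first and second derivatives $\hat\xi_k$ and $\omega_k$ at $\epsilon=0$. For a symmetric density, $(1-m)$ times an odd function has mean zero. Hence, for every $k$,
\begin{equation}\label{eq:nonzero}
\langle o,\rho(\hat\xi_k)\rangle=\langle o,\rho(\hat\xi_0)\rangle=-\E[(1-m^2)o(m)^2]\ne0.
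\end{equation}
By Step 2 and C4, $\hat\xi_k$ converges in $\ell^2$ to some $\hat\xi=\mathsf T\hat\xi$. By \eqref{eq:second} and \eqref{eq:nonzero}, $\E\varphi_k^2$ is bounded above and bounded away from zero. The $\hat\xi_k$ are therefore bounded in the dual of $C^1[-z_*,z_*]$, so they converge in the dual of $C^2[-z_*,z_*]$. Put $\xi_k=\mathsf V'\hat\xi_k$ and $\xi=\mathsf V'\hat\xi$.

\emph{Step 4: the direction of crossing.} Let
\[
[x,q]=\iint\ln(1+m\hat m)\,dx\,dq=\sum_j(-1)^{j-1}x_jq_j/j.
\]
The Bethe functional \cite{mm}, for independent $m_a\sim x$ and $\hat m_a\sim q$, is
\begin{align*}
\Phi_\theta(x,q)={}&\frac{1-\theta}{\db}\E\ln\Bigl(\prod_{a\le\db}(1+\hat m_a)+\prod_{a\le\db}(1-\hat m_a)\Bigr)\\
&+\theta\,\E\ln(1+\hat m_1)-[x,q]\\
&+\sum_d\frac{v_d}d\E\ln(1+zm_1\cdots m_d).
\end{align*}
It is a polynomial in $(x,q)$ with smooth kernels, and
\begin{gather*}
\partial_q\Phi=[\mathsf V_\theta(q)-x,\cdot\,],\qquad\partial_x\Phi=[\,\cdot\,,\mathsf C(x)-q],\\
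\partial_\theta\Phi=\db^{-1}\E\ln\frac{1+\tanh\sum_{a\le\db}\artanh\hat m_a}2.
\end{gather*}
In particular $\mathsf V'$ and $\mathsf C'$ are self-adjoint for $[\cdot,\cdot]$. For any bounded symmetric sequence $\xi'$, it follows that
\begin{equation}\label{eq:adjoint}
[\xi',\mathsf T^j\,\cdot\,]=[\mathsf V'\mathsf T^{j-1}\mathsf C'\xi',\cdot\,]
\end{equation}
has exponentially small norm as $j\to\infty$.

Let $Y_\theta$ be the fixed pair $(x,q)$, and let $\mathcal H_\theta$ be the Hessian of $\Phi_\theta$ at $Y_\theta$. By Proposition~\ref{prop:ks}, along some sequence $s=\theta-\theta_0\downarrow0$ the quotient $(Y_\theta-Y_{\theta_0})/s$ converges in the dual of $C^3$ to a symmetric pair $(\dot x,\dot q)$. Then $(\mathcal H_\theta-\mathcal H_{\theta_0})/s$ converges to a form $\dot{\mathcal H}$. Consider
\[
G(\theta,\epsilon)=\Phi_\theta\bigl((\mathsf V_{\theta_0}(q_k^\epsilon),q_k^\epsilon)+Y_\theta-Y_{\theta_0}\bigr).
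\]
As $Y_\theta$ is a critical point, $\partial_\epsilon^2G(\theta,0)=\mathcal H_\theta(\xi_k,\hat\xi_k)$. On the other hand, along our sequence,
\[
\partial_\theta G(\theta_0,\epsilon)=\partial_\theta\Phi+[\dot x,q_{k+1}^\epsilon-q_k^\epsilon].
\]

We differentiate the two terms on the right twice in $\epsilon$. Since $o$ is odd, the perturbed messages before alignment are functions of the observations. So the first term equals its value at $\epsilon=0$ minus $\db^{-1}$ times the mean relative entropy between the true posterior and the perturbed one. The first-order change of the field is a sum of $\db$ i.i.d.\ copies of $\varphi_k$. Hence the second derivative of this term is at most $-c\,\E\varphi_k^2$.

The second term gives $[\dot x,\omega_{k+1}-\omega_k]$. Here $\omega_{k+1}-\mathsf T\omega_k$ is a quadratic function of $\hat\xi_k$, which converges in $\ell^2$. By \eqref{eq:adjoint}, $[\dot x,\omega_k]$ converges, so this contribution tends to zero. Letting $k\to\infty$, we obtain $\dot{\mathcal H}(\xi,\hat\xi)<0$.

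By \eqref{eq:adjoint} and self-adjointness, $\hat\xi$ and $\xi$ are $[\cdot,\cdot]$-orthogonal to all symmetric sequences. This means $\xi_{2j-1}/(2j-1)=\xi_{2j}/(2j)$, whence $[\xi,\cdot\,]=-\langle\rho(\xi),\rho(\cdot)\rangle$, and likewise for $\hat\xi$. With $r=\rho(\xi)$ and $\hat r=\rho(\hat\xi)$,
\[
\mathcal H_\theta(\xi,\hat\xi)=-\langle\hat r,U_\theta\hat r\rangle-\langle r,\Lambda_\theta r\rangle+2\langle r,\hat r\rangle.
\]
At $\theta_0$ we have $r=U\hat r$ and $\hat r=\Lambda r$, so this vanishes. Since $\Lambda_\theta r-\hat r=O(s)$ and $U_\theta\hat r\to r$,
\[
\langle\Lambda_\theta r,U_\theta\Lambda_\theta r\rangle-\langle r,\Lambda_\theta r\rangle=-\mathcal H_\theta(\xi,\hat\xi)+o(s)>0
\]
for small $s$ in our sequence. Thus $A_\theta$ has an eigenvalue above $1$ at some $\theta>\theta_0$. This contradiction proves (a).

\emph{Step 5: part (b).} By (a) and Proposition~\ref{prop:ks}, we can choose $k$ so that both the diagonal part and the cross part of $\E(\sum_fW_{ef}\varphi_f)^2$ are at most $\E\varphi_f^2/16$ in absolute value, and $\chi_k\le1/16$. Changing one leaf at a time gives $h_e-h_e'=\sum_f\tilde W_f\varphi_f$, with $\varphi_f=h_f-h_f'$ and difference quotients $\tilde W_f$.

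Bound $\tilde W_f^2$ by its supremum over the pair at $f$, which is independent of $\varphi_f$. As $\eta_0\to0$, the diagonal part is then at most $(\chi_k+o(1))\E\varphi_f^2$. For the cross part, couple the tree with a nominal one, and each $h_f$ independently with a sample of $p_\theta$. The products $\tilde W_f\tilde W_{f'}$ change by $o(1)$ in $L^2$, and $\varphi_f\varphi_{f'}$ has $L^2$ norm $\E\varphi_f^2$. So the cross part changes by $o(1)\E\varphi_f^2$, and (b) follows.\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:robust}}\label{app:robust}
The idea is that a growing deviation cannot concentrate on few sockets, and therefore obeys the linearized equation. It then lies near a set of small metric entropy, which forces its values on different branches to be uncorrelated.

\emph{Step 1: sparseness.} The expected number of subgraphs with $u$ vertices and $u+e$ edges is at most $C^{u+e}(u/n)^e$. Hence there is a sequence $R_n\to\infty$ such that, with probability $1-o(1)$, the following holds for all $R'\le R_n$. There are at most $\sqrt n$ cycles of length at most $10R'$, and every subgraph with at most $e^{-CR'}n$ vertices has at most $1+1/(10R')$ edges per vertex. We call such a graph sparse.

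Let $R'\ge3$, and let $H$ be such a subgraph with girth above $10R'$. Then $H$ can be made a forest by removing \emph{cut edges} at mutual distance greater than $R'$. To see this, use induction, discarding vertices of degree at most $1$ and components that are cycles. Suppressing the vertices of degree $2$ in what remains leaves at most $3(|E|-|V|)$ edges. So some path with at least $3R'$ edges has all its inner vertices of degree $2$. Remove this path, apply the induction hypothesis, and cut the middle edge of the path.

\emph{Step 2: a decorrelation property.} Round the labels to precision $1/r$, with a grid whose cell boundaries are not atoms of $z$. The \emph{class} of a live variable node is the ordered list of the depth-$r$ trees of its sockets. Let $W^{(r)}$ be the Jacobian of $F$ at $\lo^{r-1}$ for the rounded instance. \emph{Erase} each live node independently with probability $s$. Form $\tilde W$ from $W^{(r)}$ by removing the steps through erased nodes and dividing the others by $1-s$.

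Condition on the labels, on the unerased nodes, and on the position and class of each erased socket. This determines $\tilde W$. Regrouping the erased sockets within their positions and classes preserves all depth-$r$ trees, by induction on the depth; compare \cite{bc}. Under $P$ the erased nodes are therefore formed by independent uniform matchings within classes.

For a vector $\varphi$, let $u$ be $\tilde W^l\varphi$ truncated to $[-M,M]$, and put
\[
\Sigma(\varphi)=\frac1{sN}\sum_{i\text{ erased}}\kappa_i\,(u_f-\bar u_f)\,u_{f'}.
\]
Here $\kappa_i\in[-1,1]$ is a fixed function of the class, and $f$ is the socket of $i$ in a fixed position. The value $\bar u_f$ is the average of $u$ over erased sockets of the same position and class. The socket $f'$ is either a fixed other socket of $i$ or a child of that socket in a fixed position. In the latter case the term is omitted unless the child exists and belongs to an unerased node.

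For fixed $u$ the sum has conditional mean zero. If at most $2sN$ nodes are erased, Azuma's inequality bounds the probability of $|\Sigma|>\epsilon/2$ by $2\exp(-c\epsilon^2sN/M^4)$. Also $\Sigma$ is a $CM/s$-Lipschitz function of $u$. By Sudakov's inequality \cite{lt}, the set $\{\tilde W^l\varphi:\|\varphi\|\le C\}$ has an $\epsilon'$-net of size at most $\exp(C\|\tilde W^l\|_{\mathrm{HS}}^2/\epsilon'^2)$. A union bound gives $\delta_0=\delta_0(s,\epsilon,M)>0$, independent of $l$ and $r$, such that
\begin{equation}\label{eq:mix}
\|\tilde W^l\|_{\mathrm{HS}}^2\le\delta_0N\ \Longrightarrow\ \sup_{\|\varphi\|\le C}|\Sigma(\varphi)|\le\epsilon
\end{equation}
fails only with exponentially small probability.

Call a sequence of instances \emph{typical} if it is sparse, converges locally to some $\T_\theta$, and satisfies \eqref{eq:mix} with probability tending to $1$ over the erasures, for every choice of rational parameters. Any finite number of the convergence and decorrelation requirements hold, to any given accuracy, except with exponentially small $P$-probability.

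\emph{Step 3: a trajectory that escapes.} Suppose the proposition fails for some $\eta$. It then fails for all smaller $\eta$. For each such $\eta$ we can select from the failure events a typical sequence, with $K\to\infty$ so slowly that $h^\circ=\lo^K$ converges locally to $h^\infty$ and both runs stay within $o(1)$ of $h^\circ$ up to time $2K$.

Take a run that leaves the $\eta$-ball around $h^\circ$, and shift time so that its first exit is at time $0$. Its deviations $\delta^l$ from $h^\circ$ are defined for every fixed $l\le0$. They satisfy $\|\delta^0\|\ge\eta$ and $\|\delta^l\|\le C\eta+o(1)$, and for fixed $k$,
\begin{equation}\label{eq:evolve}
\delta^{l+k}=F^k(h^\circ+\delta^l)-F^k(h^\circ)+o(1).
\end{equation}

\emph{Step 4: the deviation is spread out.} Let
\[
\mu(\sigma)=\sup_{l\le0}\limsup_{n\to\infty}\max_{|S|\le\sigma N}\|\delta^l1_S\|^2.
\]
We claim that, with constants independent of $\eta$,
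\begin{equation}\label{eq:spread}
\mu(\sigma)\le C\sigma^c\eta^2.
\end{equation}
Take $\gamma<1$ larger than $z_*$ and than the constant in Proposition~\ref{prop:ks}. Call a socket \emph{bad} if $\Xi_k$ or $\Xi_k^*$, computed at $h^\circ$, exceeds $\gamma^k$. By that proposition, the limiting fraction of bad sockets is less than some $\sigma_k$ that decays faster than any exponential in $k$.

Let $q$ be a fixed integer, chosen below, and let $|S|\le e^{-\kappa_0k}N$ with $\kappa_0=\kappa_0(q)$ large. Discard the $o(N)$ sockets near short cycles. Apply Step 1, with $R'=8qk+6$, to the union of the computation trees of depth $qk$ of the sockets in $S$. The trees that avoid the cut edges lie in a forest. The others lie in disjoint acyclic balls around the cut edges. At the cost of a factor $2$, we may thus assume that all the trees lie in one forest.

Root each component of this forest, and call a socket \emph{upward} if its message travels toward the root. Among the depth-$k$ descendants of any socket, at most one is not upward. The descendants of an upward socket are all upward, and distinct upward sockets have disjoint sets of depth-$k$ descendants.

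Let $\Psi(u)=\min(u^2,x|u|)$ with $x=C^{-k}\gamma^{k/2}$. Consider a socket $e$ that is not bad, and split its inputs in \eqref{eq:evolve} according to whether $|\delta_f|\le x$. The second derivatives of $F^k$ are at most $C^k$. By Taylor's formula and the Cauchy--Schwarz inequality, the small inputs change the output by at most $2\gamma^{k/2}(\sum\delta_f^2)^{1/2}$. Each large input changes it by at most $z_*^k|\delta_f|$. Hence the output satisfies $\Psi(\delta_e)\le16\gamma^k\sum_f\Psi(\delta_f)$.

For any $e$ we also have $|\delta_e|\le\Gamma_{ef}|\delta_f|+\sum_{f'}|\delta_{f'}|$. Here $f$ is the input that is not upward, if there is one, and $f'$ ranges over the upward inputs.

For $0\le j\le q$, consider the sockets at depth $(q-j)k$ below $S$, at time $l-(q-j)k$. Let $D_j$ be $N^{-1}$ times the sum of $\delta^2$ over them, and $D_j'$ be $N^{-1}$ times the sum of $\Psi(\delta)$ over the upward ones. Using $\delta^2\le C^k\Psi(\delta)$, the two bounds give, up to $o(1)$,
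\begin{align*}
D'_{j+1}&\le16\gamma^kD'_j+\mu(\sigma_k),\\
D_{j+1}&\le2\gamma^kD_j+C^kD'_j+C^k\mu(\sigma_k).
\end{align*}
Since $D_0,D_0'\le C\eta^2$, we can fix $q$ so that for all large $k$,
\[
\mu(e^{-\kappa_0k})\le e^{-k}\eta^2+C^k\mu(\sigma_k).
\]

The function $g(k)=e^{k/2}\mu(e^{-\kappa_0k})$ is bounded, because $\mu(\sigma)\le4J^2\sigma$. For any fixed $q'$ we eventually have $\sigma_k\le e^{-\kappa_0q'k}$. Taking $q'$ large gives $g(k)\le\eta^2+\frac12g(q'k)$ for all large $k$. So $g(k)\le2\eta^2$ for these $k$, which proves \eqref{eq:spread}.

\emph{Step 5: the linear limit.} Let $\eta\to0$, and pass to a typical diagonal sequence along which the instances, marked with $\varphi^l=\delta^l/\eta$, converge locally. The limit is a marked tree $\T_\theta$ that obeys the mass transport principle \cite{al}. By \eqref{eq:spread}, the $\varphi^l$ are bounded in $L^{2+c}$ uniformly in $l$, and $\E(\varphi^0_e)^2>0$. By \eqref{eq:evolve}, $\varphi^{l+1}=W\varphi^l$ on live sockets. Mass transport, H\"older's inequality and Proposition~\ref{prop:ks} give
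\begin{equation}\label{eq:diag}
\E\sum_fW_{ef}^2(\varphi_f^{l-k})^2\le\E\bigl[\Xi_k^*\,(\varphi^{l-k})^2\bigr]\le C\gamma^k,
\end{equation}
where $f$ ranges over depth $k$.

We next show that $\E[\varphi^l\mid\T_\theta]=0$. Let $\phi_e$ be a bounded function of a finite neighborhood of $e$ in the unmarked tree, and let $i(e)$ be the variable node of $e$. By mass transport,
\[
\E[\varsigma_{i(e)}\phi_e\varphi_e^l]=\E\Bigl[\varphi_f^{l-k}\sum_e\varsigma_{i(e)}W_{ef}\phi_e\Bigr].
\]
By \eqref{eq:reverse}, the inner sum is $\varsigma_{i(f)}$ times the linear response, on the other sockets of $i(f)$, to fields $\phi_e$ placed $k$ levels below them. After a bounded number of levels this response is a bounded function of a computation tree. By Proposition~\ref{prop:contract}(a), it tends to zero in $L^2$ as $k\to\infty$. The functions $\varsigma\phi$ are dense, which proves the claim.

\emph{Step 6: the cross terms vanish.} On the limit tree, form $\tilde W$ from the exact weights $W$. Revealing the erasures level by level turns $\tilde W^l\varphi^{l_0-l}$ into a martingale that starts at $\varphi^{l_0}$. By \eqref{eq:diag}, for small $s$,
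\[
\E(\tilde W^l\varphi^{l_0-l}-\varphi^{l_0})^2\le Cs\sum_{k\ge1}(1-s)^{-k}\gamma^k\le Cs.
\]
Moreover the limit of $\|\tilde W^l\|^2_{\mathrm{HS}}/N$ is at most $(1-s)^{-l}\chi_l$. Both bounds hold with the weights $W^{(r)}$, up to errors that vanish as $r\to\infty$.

Given $\epsilon$, choose $s$ small, then $M$ large, then $l$ so large that \eqref{eq:mix} applies, and then $r$ large. By the law of large numbers over the erasures, $\Sigma(\varphi^{l_0-l})$ converges to the corresponding expectation on the tree. In that expectation $u$ is arbitrarily close to $\varphi^{l_0}$ in $L^2$, so $\bar u$ is arbitrarily small by Step 5. We conclude that $\E[\kappa\,\varphi_f^{l_0}\varphi_{f'}^{l_0}]=0$ whenever $f\ne f'$ are children of a common socket. This holds first for $\kappa$ depending on a class, and then by approximation for every bounded function of the unmarked tree.

Expanding $(\varphi_e^0)^2$ one level at a time, all cross terms therefore vanish. By \eqref{eq:diag}, $\E(\varphi_e^0)^2\le C\gamma^k$ for every $k$, contradicting $\E(\varphi_e^0)^2>0$.\hfill\IEEEQED

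\subsection{Proof of Proposition~\ref{prop:dep}}\label{app:dep}
Let $Q'$ be the law of $(X_{\tau+1},i,b_i)$ under the BPPQ. Let $Q^*$ be its law when the last bit is replaced by the reference bit $b_i^*$. Let $Q^\circ$ be obtained from $Q'$ by making $(i,b_i)$ uniform given $X_{\tau+1}$, so that $\KL(Q'\|Q^\circ)=\mathcal D_\tau$.

The ratio $\lambda=dQ^*/dQ'=\nu_i^*(b_i)/\nu_i(b_i)$ lies in $[1/C,C]$. For $\phi(u)=u\ln u-u+1$ we have $|u-1|\le C(\sqrt{u\phi(u)}+\phi(u))$, and so
\begin{align*}
\phi(\lambda u)&=\lambda\phi(u)+u\phi(\lambda)+(\lambda-1)(u-1)\\
&\le C\phi(u)+Cu(\lambda-1)^2.
\end{align*}
Taking $u=dQ'/dQ^\circ$ gives $\KL(Q^*\|Q^\circ)\le C(\mathcal D_\tau+\mathcal E_\tau)$.

Let $\G'$ be $\G$ with $i$ deleted. Under $Q^*$, the other reference bits form a Gibbs sample for $X_{\tau+1}$, independently of $(i,b_i)$. Thus the conditional law of the tuple $i$ given $\G'$ has mean relative entropy at most $C(\mathcal D_\tau+\mathcal E_\tau)$ with respect to a uniform tuple of dead sockets.

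Let $\tilde\Pi$ and $\tilde\beta$ be $\Pi$ and $\beta$ mixed, with weight $\epsilon$, with the uniform laws on their finite sample spaces. Apply the variational formula for relative entropy, given $\G'$, to the bounded function $g=\ln(\tilde\Pi/\tilde\beta^{\otimes\db})$ computed in $\G'$ and evaluated at the trees of the sockets of $i$. For a uniform tuple of dead sockets, $\E e^g\le(1-\epsilon)^{-\db}+o(1)$.

Deleting $i$ changes the empirical laws by $o(1)$. It does not change the trees of $i$ unless $i$ lies on a short cycle, which has probability $o(1)$. Since $i$ is uniform given $\G$, we obtain
\[
\E_Q\KL(\Pi\|\tilde\beta^{\otimes\db})\le C(\mathcal D_\tau+\mathcal E_\tau)+C\epsilon+o(1).
\]
The divergence on the left equals $\KL(\Pi\|\alpha^{\otimes\db})+\db\KL(\alpha\|\tilde\beta)$, and $\Hel^2(\alpha,\beta)\le2\KL(\alpha\|\tilde\beta)+4\epsilon$. Let $\epsilon\to0$.\hfill\IEEEQED

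\subsection{Proof of Proposition~\ref{prop:gain}}\label{app:gain}
\emph{Step 1: approximate DE.} The \emph{outer side} of a socket is the symbol ``dead'' if the socket is dead. Otherwise it is the list of the trees of the other sockets of its variable node. Let $\mathsf O=\theta\delta_{\mathrm{dead}}+(1-\theta)\alpha^{\otimes(\db-1)}$. By the definition of $\mathcal I$, replacing the outer side of a uniformly random socket by an independent sample of $\mathsf O$ moves the joint law of its tree and outer side by at most $C\sqrt{\mathcal I}$ in Hellinger distance.

The same holds after conditioning on the degree of the check and the position of the socket, since these events have probability bounded below. The tree of a socket contains the outer sides of the other sockets of its check, to depth $L-1$. We may therefore replace the outer sides of all sockets of a random check one after another. Markov kernels contract Hellinger distance, so the errors add.

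Let $\mathcal R$ be the operation that builds a tree from one check, drawn from the empirical law of degree and label, and from independent outer sides. We have shown that $\Hel(\alpha,\mathcal R\alpha)\le C\sqrt{\mathcal I}$, with trees truncated at depth $L$. As $\Hel^2$ is subadditive on products, $\Hel^2(\alpha,\mathcal R^k\alpha)\le C\mathcal I$ for the fixed $k$ of Proposition~\ref{prop:contract}(b).

Take $\eta\le\eta_0$. The pointwise bound $\alpha\le2\alpha'+2(\sqrt\alpha-\sqrt{\alpha'})^2$ with $\alpha'=\mathcal R^k\alpha$, together with that proposition, gives for $x>0$ and $K+k\le l\le L$
\begin{equation}\label{eq:small}
a_l\le\tfrac12a_{l-k}+Cx^2\mathcal I+4J^2\alpha(|\Delta^l|>x).
\end{equation}

\emph{Step 2: large differences.} We have $|\Delta_e^l|\le z_*\sum_f|\Delta_f^{l-1}|$, summed over the children of $e$. Choose $k_1$ with $2Jz_*^{k_1}\le x/2$, and let $x'$ be a small constant multiple of $x$. Starting from $e$, follow the child with the largest difference for $k_1$ levels. If at each level at most one child had a difference above $x'$, we would get $|\Delta_e^l|\le x$. So $|\Delta_e^l|>x$ requires a socket within $k_1$ levels that has two children $f,f'$ with $|\Delta^j|>x'$, for some $l-k_1\le j<l$.

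Let $E_j$ be the set of trees whose root, or one of its children, has $|\Delta^j|>x'$. Then $\alpha(E_j)\le Ca_j/x'^2$. Whether or not $f$ and $f'$ belong to the same variable node, two distinct sockets of the node of $f$ have their trees in $E_j$. For any $\lambda\ge1$, the variational formula for relative entropy bounds the $\Pi$-probability of this event by $\mathcal I/\lambda+e^\lambda\db^2\alpha(E_j)^2$. Each such node is within $k_1$ levels of a bounded number of sockets. Using $a_j\le\eta$, we get for $l\ge K+k_1$
\[
\alpha(|\Delta^l|>x)\le C_x\Bigl(\frac{\mathcal I}\lambda+e^\lambda\eta\max_{l-k_1\le j<l}a_j\Bigr).
\]

Substitute this into \eqref{eq:small}. Choose $x$ small, then $\lambda$ large, and then $\eta$ small. With $k_2=\max(k,k_1)$ we obtain
\[
a_l\le\tfrac34\max_{l-k_2\le j<l}a_j+\tfrac14\zeta\mathcal I,\qquad K+k_2\le l\le L.
\]
Iterating this inequality proves the proposition.\hfill\IEEEQED

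\end{document}
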